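\documentclass[prl,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{The Multiplication Rule Singles Out the Boltzmann-Gibbs Entropy\\ Without Subset Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized entropies can correlate systems that the data leave uncoupled. Arguments that only the Boltzmann-Gibbs entropy avoids this bias have assumed either additivity or a locality postulate, such as the subset independence axiom of Shore and Johnson. Here we remove both assumptions. On finite state spaces, the remaining Shore-Johnson axioms force maximum relative entropy inference, even if the variational function is not assumed continuous. For a continuous, symmetric entropy that ignores impossible states, the multiplication rule alone forces a monotone function of the Boltzmann-Gibbs entropy. If that rule is imposed only on systems of at most $W$ states, other entropies survive, but their inferences on a fixed small system approach the Boltzmann-Gibbs ones doubly exponentially fast in $W$. An explicit construction shows that the doubly exponential order is optimal.
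\end{abstract}

\maketitle

Measurements seldom determine a probability distribution. A few averages are typically compatible with a continuum of models, and some principle must choose among them. Jaynes chose the model with the largest Boltzmann-Gibbs (BG) entropy, $S(p)=-\sum_i p_i\ln p_i$ \cite{jaynes}. Why should this function be preferred to any other?

One answer rests on properties of the entropy itself. Acz\'el, Forte and Ng showed that a symmetric, additive and subadditive entropy that ignores impossible states is a combination of $S$ and the Hartley entropy \cite{afn}; see also Ref.~\cite{mp}. Since additivity is a hypothesis there, such results cannot judge nonadditive entropies like that of Tsallis \cite{tsallis}. Shore and Johnson (SJ) instead placed axioms on the inferences \cite{sj}. Their subset independence axiom reduces the entropy to a sum over states, $\sum_i f(p_i)$, and their system independence axiom then fixes $f$.

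Press\'e, Ghosh, Lee and Dill used this framework to argue that nonadditive entropies create correlations for which the data give no evidence \cite{pgld}. Their calculations treat the Tsallis and Burg entropies, both of sum form. The ensuing debate has centered on what system independence should mean \cite{tsallis15,reply,jk19}. A weak reading admits the R\'enyi family, as Uffink had observed \cite{uffink}, whereas the reading used by SJ does not. Most recently, Jizba and Korbel separated out the requirement that the product be the preferred joint distribution for given marginals. Working with a differentiable sum form, they identified it as the requirement that selects $S$ \cite{jk26}.

In these derivations an entropy that is not of sum form is discarded before its treatment of independent systems is examined. Other axiomatic approaches to inference also keep a locality postulate \cite{paris,csiszar,tresor}. Yet locality is a natural assumption to doubt when modeling long-range interactions. Could an entropy avoid spurious correlations by giving it up?

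We show that it cannot. We first state the SJ axioms and prove that subset independence follows from the others (Theorem~1). We then determine all continuous entropies that respect the multiplication rule (Theorem~2). Finally, we find how much freedom remains when that rule is tested only on systems of bounded size (Theorem~3).

\medskip
{\it The axioms --}
A system has finitely many states and a prior $m$ with positive entries. Let $\Delta_n$ be the closed simplex of distributions on $n$ states. Data are finitely many linear equality constraints, which define a nonempty set $C\subseteq\Delta_n$. An entropy is {\it any} real function $H(p|m)$, defined for every $n$. A value $-\infty$ is accommodated by passing to $e^H$.

{\bf 1) Uniqueness --} On each $C$, $H(\cdot|m)$ has exactly one maximizer, written $m\circ C$.

{\bf 2) Invariance --} Relabeling the states of the prior and the data relabels the inference accordingly. As usual in the discrete setting, we include the requirement that the prior is returned when there are no data: $m\circ\Delta_n=m$.

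{\bf 3) Subset independence --} Data on the conditional distributions within disjoint sets of states may be processed separately. We will {\it not} assume this.

{\bf 4) System independence --} If two systems have joint prior $m\otimes m'$, and the data say only that their marginals lie in $C$ and $C'$, then the joint inference is $(m\circ C)\otimes(m'\circ C')$.

Axiom 4 is the version used in Refs.~\cite{sj,pgld} and called strong in Refs.~\cite{jk19,jk26}. By axiom 2, the functions $H(\pi p|\pi m)$ have the same unique maximizers for all permutations $\pi$. So does their average. We may therefore assume that $H(\pi p|\pi m)=H(p|m)$.

When the data fix both marginals, axiom 4 gives the multiplication rule in the form
\begin{equation}
H(P|m\otimes m')\le H(u\otimes v|m\otimes m')\quad\text{for every $P$ with marginals $u,v$.}
\label{rule}
\end{equation}

\medskip
{\it Subset independence is redundant --}
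Let $D(p\|m)=\sum_i p_i\ln(p_i/m_i)$.

\smallskip
{\bf Theorem 1.} {\it If $H$ satisfies axioms 1, 2 and 4, then $m\circ C$ is the minimizer of $D(p\|m)$ on $C$, for every $m$ and $C$. In particular, axiom 3 holds.}
\smallskip

We attach auxiliary two-state systems, called coins, always with a product prior. Two moves on the joint distribution never lower $H$. The first is a permutation of joint states that preserves the prior. The second is to {\it detach} a coin, that is, to replace the distribution by the product of that coin's marginal and the marginal of everything else. This is Eq.~(\ref{rule}).

Write $p\to p'$ if, for some finite set of coins with a product distribution $b$, finitely many moves turn $p\otimes b$ into $p'\otimes b$. Further independent coins can be carried along unchanged, so this relation is transitive. Also, $p\otimes b\to p'\otimes b$ implies $p\to p'$.

Auxiliary systems that become correlated but keep their marginals are an idea of M\"uller, Pastena and Lostaglio \cite{mp,lmp}. For uniform priors, the main theorem of Ref.~\cite{mp} could replace the construction in Step 2. Our construction handles general priors and, crucially for Theorems 2 and 3, works with coins that are almost certain to show 0. Step 1 adapts a device of Ref.~\cite{afn}, and loops of probability currents through a catalyst appear in Ref.~\cite{henao}.

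{\bf Step 1 --} Let states $x,y$ have equal priors, with $p_x>p_y$. Attach a coin with distribution $b=(1-\epsilon,\epsilon)$. Exchange the joint states $(x,1)$ and $(y,1)$, then detach the coin. The result is $p'\otimes b$ with
\begin{equation}
p'=p+\epsilon\,(p_x-p_y)(e_y-e_x),
\label{level}
\end{equation}
where $e_x$ denotes a unit vector. Any probability up to $p_x-p_y$ can thus be transferred from $x$ to $y$.

{\bf Step 2 --} Call a nonzero integer vector $z$ with zero sum a {\it reaction}. Write
\begin{equation}
z=\sum_{j=1}^N(e_{y_j}-e_{x_j}),
\label{reaction}
\end{equation}
where states may repeat but no $x_j$ equals any $y_l$. We call $N$ the order of $z$. The reaction is {\it spontaneous} at $p$ if $\prod_jp_{x_j}>\prod_jp_{y_j}$. When the probabilities involved are positive, this reads
\begin{equation}
z\cdot\theta(p)>0,\qquad \theta_i(p)=-\ln p_i ,
\end{equation}
and says that $S$ has positive derivative along $z$.

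Suppose that $z$ is spontaneous at $p$ and that $\sum_iz_i\ln m_i=0$. We claim that $p\to p+\delta z$ for all small $\delta\geq0$. Doubling $z$ if necessary, take $N\ge2$ and read indices modulo $N$. There are positive numbers $\mu_j,c_j$ with
\begin{equation}
m_{x_j}\mu_j=m_{y_j}\mu_{j+1},\qquad p_{x_j}c_j>p_{y_j}c_{j+1},
\label{cycle}
\end{equation}
because $\prod_j m_{y_j}/m_{x_j}=1$ and $\prod_j p_{y_j}/p_{x_j}<1$.

Attach $N$ independent coins, with joint distribution $b_\epsilon$. Coin $j$ has prior odds $\mu_j$ and actual odds $\epsilon c_j$ of showing 1, where $\epsilon>0$ is arbitrary. Let $[j]$ be the configuration in which only coin $j$ shows 1. By Eq.~(\ref{cycle}), the joint states $(x_j,[j])$ and $(y_j,[j+1])$ have equal priors, and the first is more probable. These $N$ pairs of states are disjoint.

Use Step 1 to transfer the same small amount $\delta$ within every pair. The system's marginal becomes $p+\delta z$. Each configuration $[j]$ loses $\delta$ and gains $\delta$, so the marginals of the coins are unchanged. Detaching the coins one by one gives $(p+\delta z)\otimes b_\epsilon$, as claimed. Since the inequalities in Eq.~(\ref{cycle}) are strict, one range of $\delta$ works for all starting distributions near $p$.

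{\bf Step 3 --} Let $\hat p=m\circ C$, let $p^*$ be the unique minimizer of $D(\cdot\|m)$ on $C$, and suppose that $w=p^*-\hat p\ne0$. Attach a second copy of the system, with prior $m$ and no data. The joint inference is $P=\hat p\otimes m$.

Let $V$ be the space of real $n\times n$ arrays whose vector of row sums is minus their vector of column sums, and which vanish in every row $i$ with $\hat p_i=p_i^*=0$. Each element of $V$ has zero sum and is orthogonal to the array $\ln(m_im_j)$. The array
\begin{equation}
Z=w\otimes m-\hat p\otimes w
\end{equation}
has row sums $w$ and column sums $-w$, and lies in $V$.

Every rational element of $V$ close enough to $Z$ is a positive multiple of a reaction that is spontaneous at $P$. To see this, suppose first that some rows have $\hat p_i=0<p_i^*$. Then $Z$ is strictly positive on all such rows. The reaction therefore feeds empty states and draws only on occupied ones, so it is spontaneous. If there are no such rows, $V$ is supported where $P>0$, and the assertion follows from
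\begin{equation}
Z\cdot\theta(P)=-\sum_{i:\,\hat p_i>0} w_i\ln\frac{\hat p_i}{m_i}
=D(\hat p\|m)-D(p^*\|m)+D(p^*\|\hat p)>0 .
\end{equation}

Rational points are dense in $V$, so $Z$ is a convex combination of finitely many of these nearby elements. Applying Step 2 to each in turn gives $P\to P+\delta Z$ for some $0<\delta<1$. Let $b$ describe all the coins used, and add their individual probabilities to the data. By axiom 4, the inference for the enlarged system is $P\otimes b$. The different distribution $(P+\delta Z)\otimes b$ also fits these data, since its first marginal $\hat p+\delta w$ lies in $C$, and its entropy is no smaller. This contradicts axiom 1 and proves Theorem 1.

\medskip
{\it The multiplication rule alone --}
Axiom 4 also demands that joint and separate inferences have the same marginals. An entropy might conceivably violate only that demand and never create a correlation. We now exclude this possibility.

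From here on priors are uniform and are dropped from the notation. Call $H$ {\it regular} if it is symmetric, continuous on each $\Delta_n$, and unchanged when a state of probability zero is appended. We no longer assume axioms 1 and 4, and we assume neither concavity nor any composition law.

\smallskip
{\bf Theorem 2.} {\it A regular entropy satisfies Eq.~(\ref{rule}) if and only if $H=F(S)$ for a continuous nondecreasing function $F$. It is enough to impose Eq.~(\ref{rule}) when the second system is a coin.}
\smallskip

Every such $F(S)$ satisfies Eq.~(\ref{rule}), because $S$ does. For the converse, say that $H$ {\it follows} a reaction $z$ if $H$ is nondecreasing along every interior segment of direction $z$ on which $z\cdot\theta>0$.

We use an elementary fact: a continuous function of $t$ is nondecreasing if, at each $t$, it is no smaller at all sufficiently close points to the right. This gives the following {\it combination rule}. Suppose that, at each point of an interior segment, its direction is a nonnegative combination of reactions that $H$ follows and that are spontaneous there. Then $H$ is nondecreasing along the segment. Indeed, a small step along the segment can be made as a sequence of small steps along those reactions.

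{\bf Step 1 --} Repeat the operation in Eq.~(\ref{level}) $K$ times with the same coin. This multiplies $p_x-p_y$ by $(1-2\epsilon)^K$ and does not lower the joint entropy. Hold this factor at any value in $(0,1)$ while $K\to\infty$ and $\epsilon\to0$. By regularity, the coin drops out in the limit. Hence $H$ itself is not lowered by transferring less than $(p_x-p_y)/2$ from $x$ to $y$.

{\bf Step 2 --} Let $z$ be spontaneous at an interior point $p$. Choose $c_j$ as in Eq.~(\ref{cycle}), with $\mu_j=1$. The strict inequalities persist at $p+tz$ for $0\le t\le t_0$, where $t_0>0$ {\it does not depend on} $\epsilon$. At each of these points, the $N$ transfers and detachments described after Eq.~(\ref{cycle}) do not lower $H$. So $H((p+tz)\otimes b_\epsilon)$ is nondecreasing on $[0,t_0]$.

Now let $\epsilon\to0$. The number of coins is fixed, so regularity shows that $H(p+tz)$ is nondecreasing on $[0,t_0]$. Thus $H$ follows every reaction. We note for later that, for order $N\ge2$ on $n$ states, Eq.~(\ref{rule}) was used only on systems with at most $2^{N+1}n$ joint states.

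{\bf Step 3 --} Let $p,p'\in\Delta_n$ have positive, strictly decreasing entries, with $S(p)<S(p')$. Consider the distributions proportional to $[(1-t)p_i+tp_i']^\beta$. For each $t\in[0,1]$, their BG entropy falls from $\ln n$ to $0$, with nonzero derivative, as $\beta$ runs over $(0,\infty)$. We can therefore choose $\beta(t)$ smoothly so that it equals $(1-t)S(p)+tS(p')$.

This gives a smooth interior path from $p$ to $p'$ with $dS/dt>0$. Each edge $w$ of a sufficiently fine inscribed polygon has $w\cdot\theta>0$ throughout. At each point of the edge, $w$ is a convex combination of nearby rational zero-sum vectors with the same property. The combination rule gives $H(p)\le H(p')$.

By regularity, this conclusion extends to all pairs with $S(p)<S(p')$. If $S(p)=S(p')$, append a zero to $p'$ and mix in a little of the uniform distribution. This raises $S$, and in the limit we again get $H(p)\le H(p')$. Hence $H=F(S)$ with $F$ nondecreasing. Since $F([0,\ln n])=H(\Delta_n)$ is an interval for every $n$, $F$ is continuous. This proves Theorem 2.

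\medskip
{\it Systems of bounded size --}
These proofs use arbitrarily large systems. Call a regular entropy on systems of at most $W$ states {\it $W$-consistent} if Eq.~(\ref{rule}) holds whenever the joint system has at most $W$ states. How far can its inference $\hat p$ lie from the BG inference $p^*$?

\smallskip
{\bf Theorem 3.} {\it (a) Let $H$ be $W$-consistent, with $W\ge24(n+2J)$ for an integer $J\ge0$. Suppose that $H$ has a unique maximizer $\hat p$ on $C\subseteq\Delta_n$ and that $p^*$ has positive entries. Then}
\begin{equation}
\|\hat p-p^*\|_\infty\le n\Lambda\,2^{-2^J},\qquad \Lambda=1-\ln\min_ip_i^* .
\label{upper}
\end{equation}
{\it (b) For every $W\ge3$ there are a strictly concave $W$-consistent entropy and a single constraint on three states for which $\min_ip_i^*>1/7$ and}
\begin{equation}
\|\hat p-p^*\|_\infty\ge2^{-4^{W+2}} .
\label{lower}
\end{equation}

We first prove (a). The rate comes from repeated squaring, a mechanism familiar from the work of Mayr and Meyer on commutative semigroups \cite{mayr}.

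{\bf Step 1 --} We show how auxiliary states can be eliminated. Suppose that $H$ follows reactions $(w^j,f^j)$ on $k+l$ states, where $w^j\in\mathbb Z^k$ and $f^j\in\mathbb Z^l$ each sum to zero. Suppose that the only linear relation among the $f^j$, up to scale, is $\sum_j\lambda_jf^j=0$, with positive integers $\lambda_j$. We claim that $H$ follows $z=\sum_j\lambda_jw^j$ on $k$ states.

Let $p$ be interior with $z\cdot\theta(p)>0$. The range of $\phi\mapsto(f^j\cdot\phi)_j$ is the orthogonal complement of $\lambda$. So there is a $\phi\in\mathbb R^l$ with
\begin{equation}
w^j\cdot\theta(p)+f^j\cdot\phi=\frac{z\cdot\theta(p)}{\sum_i\lambda_i}>0\quad\text{for all }j.
\end{equation}
Let $c$ be the distribution proportional to $e^{-\phi}$. All the reactions $(w^j,f^j)$ are spontaneous at $\big((1-\epsilon)(p+tz),\,\epsilon c\big)$ for $0\le t\le t_0$. Here $t_0$ is independent of $\epsilon$, because both blocks sum to zero. The combination rule and the limit $\epsilon\to0$ prove the claim.

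{\bf Step 2 --} Define the {\it height} of a reaction as $\max_{i\ge2}|z_i|$, and put $d=n+2J$. Since $24d\le W$, the count in the proof of Theorem 2 shows that $H$ follows every reaction of order at most 2 on at most $3d$ states.

A reaction of height at most 2 on $d$ states has order $N\le2d$. If $N>2$, write it as in Eq.~(\ref{reaction}) and add $N$ auxiliary states. Step 1 applies with $w^j=e_{y_j}-e_{x_j}$, $f^j=e_{j+1}-e_j$ (indices modulo $N$) and $\lambda_j=1$. So $H$ follows all reactions of height at most 2 on $d$ states.

Next suppose that $H$ follows all reactions of height at most $h$ on $k+2$ states. Let $z$ have height at most $h^2$ on $k$ states. Division with remainder in coordinates $2,\dots,k$ gives $z=hw^1+w^2$, with zero-sum integer vectors $w^1,w^2$ of height at most $h$. Step 1 applies to $(w^1,1,-1)$ and $(w^2,-h,h)$ with $\lambda=(h,1)$, so $H$ follows $z$. After $J$ repetitions, $H$ follows all reactions on $n$ states of height at most $h=2^{2^J}$.

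{\bf Step 3 --} Put $w=p^*-\hat p$ and $\omega=\|w\|_\infty$, and suppose that $h\omega>n\Lambda$. Label the states so that $\hat p_1\ge1/n$. Take $p=\hat p+tw$ with $t>0$ so small that $(1-t)h\omega>n\Lambda$, and set $\tilde\theta_i=\min\{\theta_i(p),\Lambda\}$. Truncation can occur only where $i\ne1$ and $w_i>0$.

For every $i$ we have
\begin{equation}
w_i\,[\tilde\theta_i-\theta_i(p^*)]\ge(1-t)w_i^2 .
\end{equation}
Without truncation this follows from $|\ln a-\ln b|\ge|a-b|$ on $(0,1]$. With truncation the bracket is at least $1$. Optimality of $p^*$ gives $w\cdot\theta(p^*)\ge0$, and hence $w\cdot\tilde\theta\ge(1-t)\omega^2$.

Round coordinates $2,\dots,n$ of $hw/\omega$ up or down in all possible ways, fixing the first by the zero sum. The resulting vectors $z$ have height at most $h$, and $hw/\omega$ lies in their convex hull. They are nonnegative wherever truncation occurs. Since $0\le\tilde\theta_i\le\Lambda$,
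\begin{equation}
z\cdot\theta(p)\ge z\cdot\tilde\theta
=\frac h\omega\,w\cdot\tilde\theta+\sum_{i\ge2}\Big(z_i-\frac{hw_i}{\omega}\Big)(\tilde\theta_i-\tilde\theta_1)
\ge(1-t)h\omega-n\Lambda>0 .
\end{equation}
By the combination rule and continuity, $H(\hat p+tw)\ge H(\hat p)$ for small $t$. This contradicts the uniqueness of $\hat p$ and proves (a).

\medskip
{\it An entropy that passes every test of bounded size --}
For (b) we build a concave function whose slopes are good rational approximations to $\theta$. Frank and Tardos used such approximations to preserve small integer relations \cite{ft}. Gorban constructed nonclassical entropies for a fixed reaction mechanism by taking an extremum over partial equilibria \cite{gorban}. Layered minima of affine functions, with slopes that track logarithmic coordinates in a box, appear in Ref.~\cite{persistence}. We borrow these ideas, but need explicit estimates that hold all the way to the boundary of the simplex.

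For $x\in\mathbb R^d$ with positive entries, let $|x|=\sum_ix_i$ and $s(x)=\sum_i(x_i-x_i\ln x_i)$, so that $\nabla s=\theta$. Define integers
\begin{equation}
\kappa_0=1,\qquad U_l=\prod_{i=0}^l(64\kappa_i),\qquad R_d=\prod_{l=0}^{d-1}U_l,\qquad\kappa_d=R_d\,\kappa_{d-1}.
\end{equation}
The numbers $Y_d=\log_2(64\kappa_d)$ satisfy $Y_0=6$ and $Y_d=Y_{d-1}+\sum_{j=1}^djY_{d-j}$. As $\frac14+\sum_{j\ge1} j4^{-j}<1$, induction gives $Y_d\le6\cdot4^d$.

\smallskip
{\bf Lemma.} {\it For all integers $d\ge0$ and $Q\ge1$ there is a symmetric concave function $G_{d,Q}$ on the positive orthant with
\begin{equation}
s(x)\le G_{d,Q}(x)\le s(x)+|x|/Q^2 .
\label{sandwich}
\end{equation}
At each $x$ it has a supergradient $g$ such that, for some integer $1\le q\le\kappa_d$,}
\begin{equation}
Qq\,g\in\mathbb Z^d,\qquad\|g-\theta(x)\|_\infty\le\frac1{8Qq}+\frac d{Q^2}.
\label{slope}
\end{equation}

Steps 1--3 prove the Lemma by induction on $d$, starting from $G_{0,Q}=0$. Steps 4 and 5 deduce (b).

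{\bf Step 1 --} Choose a nonempty set $A$ of coordinates, with complement $B$ of size $k$. Choose an integer $1\le q\le R_d$ and a vector $g\in(Qq)^{-1}\mathbb Z^A$. With $r_i=e^{-g_i}$ and $\rho=1/(8Qq\kappa_k)$, define the concave function
\begin{equation}
L(x)=\sum_{i\in A}(g_ix_i+r_i)-\frac{\rho^2}3\min_{i\in A}r_i+G_{k,Qq}(x_B).
\end{equation}
In terms of $t_i=g_i-\theta_i(x)$ and $\varphi(t)=te^t-e^t+1$,
\begin{equation}
L(x)-s(x)=\sum_{i\in A}r_i\varphi(t_i)-\frac{\rho^2}3\min_{i\in A}r_i+(G_{k,Qq}-s)(x_B).
\label{gap}
\end{equation}
The function $\varphi$ is nonnegative and increases with $|t|$ on either side of $0$. For $0<|t|\le1/8$ it satisfies $t^2/3<\varphi(t)\le t^2e^t$.

Suppose that $L(x)\le s(x)$. The last term of Eq.~(\ref{gap}) is nonnegative, so $\varphi(t_i)\le\rho^2/3$, and therefore $|t_i|<\rho$ for all $i\in A$. It follows that only finitely many choices of $(A,q,g)$ have $L(x)\le s(x)$ at a given $x$. For these choices $r_i\le2x_i$, so $L(x)\ge s(x)-|x|/Q^2$.

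{\bf Step 2 --} We show that some choice does have $L(x)\le s(x)$. Order the entries as $x_1\ge\dots\ge x_d$ and put $\tau_j=\sum_{i\ge j}x_i$, with $\tau_{d+1}=0$. Let $a\geq1$ be the first index for which
\begin{equation}
\tau_{a+1}\le x_a/(512\,\kappa_{d-a}^2),
\end{equation}
and take $A=\{1,\dots,a\}$ and $k=d-a$.

For $j<a$, minimality gives $\tau_j\le1024\,\kappa_{d-j}^2\tau_{j+1}$, that is, $\tau_j/U_{d-j}^2\le\frac14\tau_{j+1}/U_{d-j-1}^2$. Since $\tau_a\le2x_a$ and $U_k\ge64\kappa_k$,
\begin{equation}
\sum_{i\le a}\frac{x_i}{U_{d-i}^2}\le\frac43\,\frac{\tau_a}{U_k^2}\le\frac{x_a}{1536\,\kappa_k^2}.
\end{equation}

Dirichlet's pigeonhole theorem states that, for real $\alpha_i$ and positive integers $T_i$, some integer $1\le q\le\prod_iT_i$ brings every $q\alpha_i$ within $1/T_i$ of an integer. Apply it to $\alpha_i=Q\theta_i(x)$ and $T_i=U_{d-i}$ for $i\le a$. We obtain $q\le R_d$ and an allowed $g$ with $|t_i|\le1/(QqU_{d-i})\le1/64$. Then $r_i\varphi(t_i)\le x_it_i^2$ and $\min_{i\in A}r_i\ge3x_a/4$. Equation~(\ref{gap}) yields
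\begin{equation}
(Qq)^2\,[L(x)-s(x)]\le\frac{x_a}{\kappa_k^2}\Big(\frac1{1536}-\frac1{256}+\frac1{512}\Big)<0 .
\end{equation}

{\bf Step 3 --} Let $\Gamma$ be the infimum of all the functions $L$. It is symmetric and concave. By Steps 1 and 2, the infimum is attained at every $x$, and $s-|x|/Q^2\le\Gamma\le s$.

Take an $L$ that attains it. Complete its vector $g$ with the supergradient of $G_{k,Qq}$ supplied by induction, which has denominator $Qqq'$ with $q'\le\kappa_k$. The result is a supergradient of $\Gamma$ with denominator $Qqq'$, and $qq'\le\kappa_d$. On $A$ it differs from $\theta(x)$ by at most $\rho\le1/(8Qqq')$. On $B$ it differs by at most $1/(8Qqq')+(d-1)/Q^2$.

Now set $\sigma=Q^{-2}$ and $G_{d,Q}(x)=e^\sigma\Gamma(e^{-\sigma}x)$. The identity $e^\sigma s(e^{-\sigma}x)=s(x)+\sigma|x|$ gives Eq.~(\ref{sandwich}). The supergradients of $G_{d,Q}$ at $x$ are those of $\Gamma$ at $e^{-\sigma}x$, and $\theta_i(e^{-\sigma}x)=\theta_i(x)+\sigma$. This gives Eq.~(\ref{slope}) and proves the Lemma.

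{\bf Step 4 --} Take $Q=16W\kappa_W$, $M=Q\kappa_W$ and $G=G_{W,Q}$. By Eq.~(\ref{slope}), $G-s$ is Lipschitz, so $G$ extends continuously to the closed orthant. Define
\begin{equation}
H=S+G
\end{equation}
on $\Delta_W$, and on smaller systems by appending zeros. This entropy is regular and strictly concave.

The error in Eq.~(\ref{slope}) is now at most $3/(16Qq)$. For an integer vector $z$, the number $z\cdot g$ is a multiple of $1/(Qq)$, and $Qq\le M$. Therefore
\begin{equation}
\|z\|_1\le4\ \text{ and }\ |z\cdot\theta(x)|<\frac1{4M}\quad\Longrightarrow\quad z\cdot g=0 .
\label{snap}
\end{equation}

Let $u\otimes v$ have at most $W$ entries. We may take $u,v$ positive, since empty rows and columns can be deleted. Pad $u\otimes v$ to length $W$ with positive entries $\xi$. At this point $\theta_{ij}+\theta_{i'j'}=\theta_{ij'}+\theta_{i'j}$, so by Eq.~(\ref{snap}) the same relations hold for $g$. Hence $g_{ij}=\alpha_i+\beta_j$ for some $\alpha,\beta$. For any $P$ with marginals $u,v$,
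\begin{equation}
G(P,\xi)-G(u\otimes v,\xi)\le\sum_{ij}(\alpha_i+\beta_j)(P_{ij}-u_iv_j)=0 .
\end{equation}
Letting $\xi\to0$ shows that $G$ satisfies Eq.~(\ref{rule}). So $H$ is $W$-consistent.

{\bf Step 5 --} Let $\eta=1/(8M)$ and consider three states with energies $0,\eta,1$. Constrain the mean energy so that $p^*\propto(1,e^{-\eta},e^{-1})$. The distributions that fit the data are $p^*+tw$ with $w=(1-\eta,-1,\eta)$.

For $0\le t\le\eta/32$ all three probabilities exceed $1/7$, so each $\theta_i$ changes by at most $7t$. Thus $|\theta_2-\theta_1|<2\eta=1/(4M)$. After padding as in Step 4, Eq.~(\ref{snap}) gives $g_1=g_2$, and then
\begin{equation}
w\cdot g=\eta\,(g_3-g_1)\ge\eta\Big(1-14t-\frac3{8Q}\Big)\ge\frac\eta2 .
\end{equation}
So $G$ grows at rate at least $\eta/2$ on this interval, and this remains true as the padding tends to zero. Meanwhile $w\cdot\theta(p^*)=0$ and $\|w\|_1=2$ give $dS/dt\ge-14t>-\eta/2$.

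Hence $H$ increases strictly up to $t=\eta/32$. By concavity, $\|\hat p-p^*\|_\infty\ge\eta/32=1/(256M)$. Finally,
\begin{equation}
256M=W(64\kappa_W)^2\le W\,2^{12\cdot4^W}\le2^{4^{W+2}},
\end{equation}
which completes the proof of Theorem 3.

\medskip
Theorem 2 gives the conclusion of Ref.~\cite{pgld} its general form. Take any regular entropy that is not a nondecreasing function of $S$, whatever its algebraic structure. Then there are marginals, for one system and one coin, such that every maximizer correlates the two. The nonadditive entropies that escape are reparametrizations such as $e^S$.

Some regularity is needed in Theorem 2. The Hartley entropy, the logarithm of the number of possible states, satisfies Eq.~(\ref{rule}) and is excluded only by continuity. Without the condition on appended zeros, Eq.~(\ref{rule}) would say nothing about systems with a prime number of states.

Theorem 3 measures what any finite range of system sizes can establish. Let $\mathcal B(W)$ be the supremum of $\|\hat p-p^*\|_\infty$ over strictly concave $W$-consistent entropies and three-state data with $\min_ip_i^*\ge1/7$. For $W\ge72$, Eqs.~(\ref{upper}) and (\ref{lower}) give
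\begin{equation}
2^{-4^{W+2}}\le\mathcal B(W)\le9\cdot2^{-2^{\lfloor(W-72)/48\rfloor}} .
\end{equation}
Thus $\ln\ln[1/\mathcal B(W)]$ grows linearly in $W$, up to constant factors that we have not optimized. All our results concern finite state spaces and the strong reading of system independence. Whether that reading suits a particular physical system is a separate question \cite{jk26}.

In summary, giving up the sum form does not free a generalized entropy from unwarranted correlations. Subset independence follows from the other SJ axioms with no regularity assumption on the variational function. Among regular entropies, the multiplication rule by itself leaves only monotone functions of the BG entropy. No bounded system size is enough to force this conclusion exactly, but the remaining freedom shrinks doubly exponentially with the size.

\end{document}
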